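\documentclass[11pt]{article}
\usepackage[textwidth=6.5in,textheight=8.6in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\prox}{\mathbf{prox}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vw}{\boldsymbol{w}}
\newcommand{\vb}{\boldsymbol{b}}
\newcommand{\vd}{\boldsymbol{d}}
\newcommand{\vr}{\boldsymbol{r}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vA}{\boldsymbol{A}}
\newcommand{\vE}{\boldsymbol{E}}
\newcommand{\vH}{\boldsymbol{H}}
\newcommand{\vI}{\boldsymbol{I}}
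\newcommand{\vJ}{\boldsymbol{J}}
\newcommand{\vK}{\boldsymbol{K}}
\newcommand{\vL}{\boldsymbol{L}}
\newcommand{\vQ}{\boldsymbol{Q}}
\newcommand{\vX}{\boldsymbol{X}}
\newcommand{\vY}{\boldsymbol{Y}}
\newcommand{\vZ}{\boldsymbol{Z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\title{\bf\Large Gradient Restart on Generic Problems:\\ Accelerated Linear Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gradient restart is meant to give accelerated gradient methods a square-root dependence on an unknown condition number, yet on some smooth strongly convex problems it is never triggered. We show that such problems are exceptional. Take any $\mu$-strongly convex composite problem in $\RR^n$, with no second-order regularity. For almost every separable quadratic perturbation of it, the unmodified gradient restarted accelerated proximal gradient method with step size $s$ converges from every initial point with R-linear factor $\exp\big(-c\sqrt{\mu s}/(n\log(1+n))\big)$. The dimensional factor can be replaced by a spectral quantity, which gives dimension-free exponents for polynomially growing spectra. The continuous model obeys the analogous bound. Hence the question of Su, Boyd, and Cand\`es on its linear convergence, whose answer is negative in the worst case, has a positive answer for almost every objective. Two further results need no perturbation. For every $C^3$ strongly convex objective, the continuous model restarts from almost every initial point. For every analytic one and all but countably many step sizes, restarting strictly improves the linear rate of Nesterov's method from almost every initial point.
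\end{abstract}

{\small
\noindent{\bf Keywords.} convex optimization, accelerated gradient method, adaptive restart, generic properties, R-linear convergence

\smallskip
\noindent{\bf MSC Classification.} 90C25, 65K05, 65B05, 90C31}

\section{Introduction}

We study the composite problem
\begin{equation}\label{eq:P}
\min_{\vx\in\RR^n} F(\vx)=f(\vx)+g(\vx),
\end{equation}
in which $f$ is convex with an $L$-Lipschitz gradient and $g$ is closed, proper, and convex. For a step size $s\in(0,1/L]$, write $\cT(\vy):=\prox_{sg}(\vy-s\nabla f(\vy))$. The accelerated proximal gradient (APG) method \cite{Nes83,BT09} starts from $\vx_{-1}=\vx_0$ and iterates
\begin{equation}\label{eq:APG}
\vy_k=\vx_k+\beta_k(\vx_k-\vx_{k-1}),\qquad \vx_{k+1}=\cT(\vy_k),\qquad k=0,1,\ldots.
\end{equation}
Throughout, we assume that for some constant $M\ge1$,
\begin{equation}\label{eq:beta}
0=\beta_0\le\beta_1\le\beta_2\le\cdots
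\qquad\mbox{and}\qquad
\frac1{M(k+1)}\le 1-\beta_k\le\frac{M}{k+1}.
\end{equation}
Both usual choices qualify. For $\beta_{k+1}=k/(k+r+1)$ with $r\ge2$ one can take $M=r+1$. For $\beta_k=(t_k-1)/t_{k+1}$ with $t_1=1$ and $t_{k+1}=(1+\sqrt{1+4t_k^2})/2$ one can take $M=4$.

If $f$ is $\mu$-strongly convex, a method tuned to $\mu$ converges with a factor $1-\Theta(\sqrt{\mu s})$, whereas \eqref{eq:APG} is in general no better than $1-\Theta(\mu s)$. O'Donoghue and Cand\`es \cite{OC15} proposed to close this gap without knowing $\mu$. Their gradient restart rule discards $\vx_{k+1}$ and starts \eqref{eq:APG} afresh from $\vx_k$ whenever
\begin{equation}\label{eq:test}
\langle \vx_{k+1}-\vx_k,\vy_k-\vx_{k+1}\rangle>0 .
\end{equation}
For $g\equiv0$, Su, Boyd, and Cand\`es \cite{SBC16} modeled \eqref{eq:APG} by the equation
\begin{equation}\label{eq:ODE}
\ddot\vX+\frac3t\dot\vX+\nabla f(\vX)=0,\qquad \vX(0)=\vx_0,\quad\dot\vX(0)=0,
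\end{equation}
for which the rule reads $\langle\nabla f(\vX),\dot\vX\rangle\ge0$. They asked whether this rule provably yields a linear rate for strongly convex $f$.

Bao, Chen, Li, and Shen \cite{BCLS24} proved that the restarted APG method converges linearly, with the same nonaccelerated factor that they obtained for \eqref{eq:APG}. They improved this factor under the hypothesis that the restart intervals are bounded, and they answered the continuous question positively for quadratics. Bao, Chen, Li, and Sun \cite{BCLS26} then constructed strongly convex problems on which restart never occurs, in discrete and in continuous time. So no improvement holds on the whole class. This leaves the question of which behavior is typical: the failure in these examples, or the square-root rate for which the rule was designed.

\subsection*{Related work}
The explanation offered in \cite{OC15} concerns quadratics. It freezes the momentum parameter and follows the slowest eigenvector. Johnstone and Moulin \cite{JM16} applied the same approximation to $\ell_1$-regularized problems. Moursi, Pavlovic, and Vavasis \cite{MPV23} proved that a variant of the rule improves the $\cO(1/k^2)$ bound in dimension one. Other restart schemes attain accelerated rates by estimating $\mu$ or by searching over schedules \cite{Nes13,FQ19,RdA20,RG22}, but their analyses do not apply to \eqref{eq:test}.

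Several of our tools have known sources. Linearization of the APG method near a solution was used in \cite{TBZ16,LFP17}, under structural assumptions on $g$. Deriving generic properties from the Lipschitz parametrization of a subdifferential follows Drusvyatskiy and Lewis \cite{DL11}. Our polar coordinates are Pr\"ufer variables as in the theory of orthogonal polynomials \cite{Sim05}, and our use of the Fej\'er kernel comes from the power sum method \cite[Chapter 5]{Mon94}. Expressing the continuous restart test on a quadratic as a perturbed cosine sum is due to \cite{BCLS24}, where Dirichlet's theorem and compactness give a nonexplicit bound on the restart time.

In this paper we prove that the square-root rate is the typical behavior. Let
\begin{equation}\label{eq:pert}
f_{\vb,\vd}(\vx):=f(\vx)-\langle\vb,\vx\rangle+\frac12\sum_{i=1}^n d_ix_i^2,
\qquad \vb\in\RR^n,\quad 0<d_i<\frac1s-L .
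\end{equation}
For every $\mu$-strongly convex $f$, every $g$, every $s<1/L$, and Lebesgue almost every $(\vb,\vd)$, we show that the restarted method applied to $f_{\vb,\vd}+g$ satisfies
\begin{equation}\label{eq:main}
\|\vx_k-\vx^\star\|\le C_{\cB}\exp\Big(-\frac{c\sqrt{\mu s}}{n\log(1+n)}\,k\Big)\|\vx_0-\vx^\star\|
\qquad\mbox{for all }k\ge0,\ \vx_0\in\cB .
\end{equation}
Here $\vx^\star$ is the minimizer, $\cB$ is any bounded set, and $c>0$ depends only on $M$. The perturbation can be arbitrarily small, and the exponent does not depend on it. No bound on the restart intervals is assumed. The underlying Theorem~\ref{thm:main} involves only the local curvature at $\vx^\star$, and it gives a dimension-free exponent when the spectrum grows polynomially. The continuous model satisfies the analogue of \eqref{eq:main} (Corollary~\ref{cor:ode}). For smooth objectives that are not perturbed, Theorems~\ref{thm:null} and~\ref{thm:analytic} give results for almost every initial point.

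These are statements about the exponent. The constant $C_\cB$ depends on the problem and is not estimated, so \eqref{eq:main} is not a worst-case complexity bound.

\subsection*{Organization}
Section~\ref{sec:disc} treats the APG method and Section~\ref{sec:cont} the continuous model. Section~\ref{sec:con} concludes. The Appendix compares the restarted and the original method on analytic objectives.

\subsection*{Notation}
As in \cite{BCLS24}, $\mathcal F_L$ is the class of convex functions on $\RR^n$ with $L$-Lipschitz gradient, $\mathcal S_{\mu,L}$ consists of its $\mu$-strongly convex members, and $\Gamma_0$ is the class of closed proper convex functions. The imaginary unit is $\ii$, and $\vQ^\dagger$ is the pseudoinverse of $\vQ$. Unsubscripted constants $c,C>0$ depend only on $M$ and may change from line to line. Constants implicit in $\cO(\cdot)$ may depend on the problem unless stated otherwise. For a finite set $S\subset(0,\infty)$ we define
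\[
h(u):=\frac{\log(1+u)}{u},\qquad \Delta(S):=\sum_{l\in\{\lceil u\rceil\,:\,u\in S\}}h(l).
\]
Points of $S$ with the same ceiling are counted once. Since $h$ decreases, $\Delta(S)\le\sum_{u\in S}h(u)$. We shall often use the following elementary fact, where means are long-run averages.
\begin{itemize}
\item[(F)] A bounded real sequence or function with mean zero and positive mean square has a positive upper limit and a negative lower limit.
\end{itemize}
It applies, in particular, to $k\mapsto\sin(\pm2k\theta+\psi)$ for $0<\theta<\pi/2$.

\section{Accelerated convergence of APG with gradient restarting}\label{sec:disc}
This section analyzes Algorithm~\ref{alg}. We first show that almost every problem can be linearized at its solution, and then transfer a rate from the linearized iteration to the true one.

\begin{assumption}\label{ass}
In \eqref{eq:P}, $f\in\mathcal F_L$, $g\in\Gamma_0$, and $F$ has a unique minimizer $\vx^\star$, with value $F^\star$. The step size satisfies $s\in(0,1/L]$.
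\end{assumption}

\begin{algorithm}[ht]
\caption{APG method with gradient restart}\label{alg}
\begin{algorithmic}
\Require $\vx_{-1}=\vx_0$, counter $j_0=0$, step size $s$, and parameters satisfying \eqref{eq:beta}.
\For{$k=0,1,\ldots$}
\State $\vy_k\gets\vx_k+\beta_{j_k}(\vx_k-\vx_{k-1})$,\quad $\vz_{k+1}\gets\cT(\vy_k)$,\quad $D_k\gets\langle\vz_{k+1}-\vx_k,\vy_k-\vz_{k+1}\rangle$
\If{$D_k>0$}
\State $\vx_{k+1}\gets\cT(\vx_k)$,\quad $j_{k+1}\gets1$ \Comment{restart at step $k$}
\Else
\State $\vx_{k+1}\gets\vz_{k+1}$,\quad $j_{k+1}\gets j_k+1$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Global convergence and generic regularity}
The map $\cT$ is nonexpansive, and by \cite[Lemma 2.3]{BT09} it satisfies
\begin{equation}\label{eq:BT}
F(\cT(\vy))+\frac1{2s}\|\cT(\vy)-\vx\|^2\le F(\vx)+\frac1{2s}\|\vy-\vx\|^2\qquad\mbox{for all }\vx,\vy .
\end{equation}

\begin{lemma}\label{lem:conv}
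Under Assumption~\ref{ass}, the iterates of Algorithm~\ref{alg} and those of \eqref{eq:APG} converge to $\vx^\star$, uniformly for $\vx_0$ in bounded sets.
\end{lemma}
\begin{proof}
All bounds below are uniform for $\vx_0$ in a bounded set. Each step has the form $\vx_{k+1}=\cT(\vx_k+\hat\beta_k(\vx_k-\vx_{k-1}))$ with $0\le\hat\beta_k\le\beta_k$. Put $\delta_k=\|\vx_k-\vx_{k-1}\|$ and $W_k=F(\vx_k)-F^\star+\delta_k^2/(2s)$. Taking $\vx=\vx^\star$ in \eqref{eq:BT} bounds $W_1$, and taking $\vx=\vx_k$ gives
\[
W_{k+1}\le W_k-\frac{\delta_k^2}{2sM(k+1)},\qquad k\ge1 .
\]
The sublevel sets of $F$ are compact, so the iterates are bounded. Using $\vx=\vx^\star$ again, we get $W_{k+1}=\cO(\delta_k+\delta_{k+1})$. Hence $\sum_kW_k^2/k$ is bounded, and monotonicity yields $W_k^2=\cO(1/\log k)$. The sublevel sets shrink to $\{\vx^\star\}$, which proves the claim.
\end{proof}

\begin{definition}
A problem satisfying Assumption~\ref{ass} is \emph{regular} if the following hold.
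\begin{enumerate}
\item[\rm(R1)] $\prox_{sg}$ is differentiable at $\vw^\star:=\vx^\star-s\nabla f(\vx^\star)$. Its Jacobian is denoted by $\vQ$, and $V:=\operatorname{Range}(\vQ)$.
\item[\rm(R2)] The restriction of $\nabla f$ to $\vx^\star+V$ is differentiable at $\vx^\star$, with derivative $\vH:V\to\RR^n$.
\item[\rm(R3)] The map $\vA:=\vI-\vQ(\vI-s\vH):V\to V$ is nonsingular.
\end{enumerate}
\end{definition}

Only derivatives at a single point are required. If $g\equiv0$, then $V=\RR^n$ and $\vA=s\nabla^2f(\vx^\star)$. For the Lasso with strict complementarity, $\vA$ is $s$ times the Gram matrix of the active columns.

Since $\prox_{sg}$ is the nonexpansive gradient of a convex function, $\vQ$ is symmetric and $0\preceq\vQ\preceq\vI$. Equip $V$ with the inner product $\langle\vu,\vv\rangle_{\vQ}:=\langle\vu,\vQ^\dagger\vv\rangle$. Then
\[
\langle\vu,\vA\vv\rangle_{\vQ}=\langle\vu,(\vQ^\dagger-\vI)\vv\rangle+s\langle\vu,\vH\vv\rangle ,
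\]
and both forms on the right are symmetric and positive semidefinite on $V$. Thus $\vA$ has a $\langle\cdot,\cdot\rangle_{\vQ}$-orthonormal eigenbasis $\vv_1,\ldots,\vv_m$, where $m=\dim V$. Because $sL\le1$, its eigenvalues satisfy $0<q_1\le\cdots\le q_m\le1$. We write
\[
q_i=\sin^2\theta_i,\quad \theta_i\in(0,\pi/2],\qquad\mbox{and}\qquad \tau_i:=\tan\theta_i\ \mbox{ if }q_i<1.
\]
If $f\in\mathcal S_{\mu,L}$, then $\langle\vu,(\vI-\vA)\vu\rangle_{\vQ}\le(1-\mu s)\|\vu\|^2\le(1-\mu s)\langle\vu,\vu\rangle_{\vQ}$. In this case (R3) is automatic and $q_1\ge\mu s$. Finally, for $\vu=\sum u_i\vv_i$ and $\vu'=\sum u_i'\vv_i$, the Cauchy--Schwarz inequality for the form $\vQ^\dagger-\vI$ gives
\begin{equation}\label{eq:gram}
\Big|\langle\vu,\vu'\rangle-\sum_iu_iu_i'\Big|\le\frac12\sum_iq_i\big(u_i^2+u_i'^2\big).
\end{equation}

\begin{proposition}\label{prop:generic}
Let $f\in\mathcal F_L$, $g\in\Gamma_0$, and $s\in(0,1/L)$. For almost every $(\vb,\vd)$ in \eqref{eq:pert}, the problem $\min f_{\vb,\vd}+g$ is regular and all eigenvalues of $\vA$ are simple.
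\end{proposition}
\begin{proof}
The function $f_{\vb,\vd}$ is strongly convex and belongs to $\mathcal F_{1/s}$. So Assumption~\ref{ass} holds, and (R3) follows from (R1) and (R2). Let $P=\prox_{sg}$. By Rademacher's theorem, $P$ and $\nabla f\circ P$ are differentiable at almost every $\vw$. Fix such a $\vw$, and let $\vQ=P'(\vw)$ and $V=\operatorname{Range}(\vQ)$. For $\vv\in V$ we have $P(\vw+\vQ^\dagger\vv)=P(\vw)+\vv+o(\|\vv\|)$, and therefore
\[
\nabla f(P(\vw)+\vv)=(\nabla f\circ P)(\vw+\vQ^\dagger\vv)+o(\|\vv\|).
\]
Thus (R1) and (R2) hold for every perturbed problem with $\vw^\star=\vw$. The corresponding map is
\[
\vA(\vw,\vd)=\vA(\vw,0)+s\sum_{i=1}^nd_i\langle\vu_i,\cdot\,\rangle_{\vQ}\,\vu_i,
\]
where the $\vu_i$ are the columns of $\vQ$.

The discriminant of the characteristic polynomial of $\vA(\vw,\vd)$ is a polynomial in $\vd$. To see that it is nonzero, choose a basis of $V$ among the $\vu_i$. Add the corresponding terms of the sum one at a time, each with a sufficiently small positive coefficient. Each addition raises the rank by one and keeps the nonzero eigenvalues distinct. For the resulting $\vd$ the sum has simple eigenvalues, and so does $\vA(\vw,t\vd)$ for large $t$.

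By Fubini's theorem, the Borel set of pairs $(\vw,\vd)$ for which differentiability or simplicity fails is null. So is its image under the locally Lipschitz map
\[
(\vw,\vd)\mapsto\big(s^{-1}(\vw-P(\vw))+\nabla f(P(\vw))+\operatorname{diag}(\vd)P(\vw),\ \vd\big).
\]
Since $\vx^\star=P(\vw^\star)$, every pair $(\vb,\vd)$ is the image of its own $(\vw^\star,\vd)$. This completes the proof.
\end{proof}

\subsection{Convergence rate analysis}
The \emph{linearized iteration} is obtained by replacing $\cT$ with $\vI-\vA$ on $V$. A coordinate with eigenvalue $q=\sin^2\theta\in(0,1)$ obeys $p_{k+1}=(1-q)(p_k+\beta(p_k-p_{k-1}))$, where $\beta\in[0,1]$ is the current momentum. We call $\zeta_k:=p_k-\ii\cot\theta\,(p_k-p_{k-1})$ the \emph{complex coordinate} of the pair $(p_k,p_{k-1})$. A direct computation gives
\begin{equation}\label{eq:rot}
\zeta_{k+1}=\cos\theta\,e^{\ii\theta}\big(\Re\zeta_k+\ii\beta\Im\zeta_k\big),
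\qquad\mbox{so that}\qquad|\zeta_{k+1}|\le\cos\theta\,|\zeta_k| .
\end{equation}

These coordinates also describe the restart test $D=\langle\vz-\vx,\vy-\vz\rangle$, where $\vz=(\vI-\vA)\vy$. Let $\zeta^{(i)}$ be the complex coordinates of the pair $(\vz,\vx)$. The $i$th coordinates of $\vz-\vx$ and $\vy-\vz$ are $-\tau_i\Im\zeta^{(i)}$ and $\tau_i^2\Re\zeta^{(i)}$. If only coordinates with $\tau_i\le1$ are present, then \eqref{eq:gram} yields
\begin{equation}\label{eq:D}
\Big|2D+\sum_i\tau_i^3\Im\big((\zeta^{(i)})^2\big)\Big|\le\sum_i\tau_i^4|\zeta^{(i)}|^2 .
\end{equation}
If only one coordinate is present, with any $q_i<1$, then $D$ is exactly a negative multiple of $\Im((\zeta^{(i)})^2)$.

Let $\zeta_k(\theta)$ be the solution of \eqref{eq:rot} with $\zeta_0=1$ and $\beta=\beta_k$ at step $k$, and let $p_k(\theta):=\Re\zeta_k(\theta)$. The linearization of \eqref{eq:APG} started at $\vxi=\sum\xi_i\vv_i$ has iterates $\sum\xi_ip_k(\theta_i)\vv_i$. We call it the \emph{linear run from $\vxi$}. Define the amplitude $a_k=a_k(\theta)$ by
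\begin{equation}\label{eq:norm}
\zeta_k=\sigma_k\cos^k\theta\,e^{\ii k\theta}a_k,\qquad\sigma_k:=\prod_{j<k}\frac{1+\beta_j}2 .
\end{equation}
Then \eqref{eq:rot} becomes
\begin{equation}\label{eq:amp}
a_{k+1}=a_k+\alpha_ke^{-2\ii k\theta}\,\overline{a_k},\qquad\alpha_k:=\frac{1-\beta_k}{1+\beta_k}.
\end{equation}
By \eqref{eq:beta}, the sequence $\{\alpha_k\}$ is nonincreasing and $\alpha_k\le M/(k+1)$.

\begin{lemma}\label{lem:amp}
Let $\theta\in(0,\pi/2)$.
\begin{enumerate}
\item[\rm(a)] If $j\theta\ge8M^2$, every solution $\{a_k\}_{k\ge j}$ of \eqref{eq:amp} satisfies $c|a_j|\le|a_k|\le C|a_j|$ and $|a_k-a_j|\le C|a_j|/(j\theta)$. In particular, it converges.
\item[\rm(b)] All $a_k(\theta)$ and their limit $a_\infty(\theta)$ are nonzero. Moreover, $\Im(\zeta_k(\theta)^2)<0$ for some $k$, and $|p_k(\theta)|<\cos^k\theta$ for all $k\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $\tilde a_k=a_k+\alpha_ke^{-2\ii k\theta}\overline{a_k}/(1-e^{-2\ii\theta})$. Since $|1-e^{-2\ii\theta}|\ge\theta$, we have $|\tilde a_k-a_k|\le M|a_k|/(j\theta)\le|a_k|/8$. Furthermore,
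\[
|\tilde a_{k+1}-\tilde a_k|=\frac{|\alpha_{k+1}a_{k+1}-\alpha_ka_k|}{|1-e^{-2\ii\theta}|}\le\epsilon_k|\tilde a_k|,
\qquad\epsilon_k:=\frac{2(\alpha_k-\alpha_{k+1}+\alpha_k^2)}{\theta}.
\]
The claim follows from $\sum_{k\ge j}\epsilon_k\le4M^2/(j\theta)\le1/2$.

(b) As long as $\beta_k=0$, we have $p_{k+1}=\cos^{2k+2}\theta\ne0$. Once $\beta_k>0$, the map \eqref{eq:rot} is injective. So $a_k\ne0$ for all $k$, and $a_\infty\ne0$ by (a). The sign claim follows from \eqref{eq:norm} and (F). For the last claim, $p_1=\cos^2\theta$, and the inequality in \eqref{eq:rot} is strict at $k=1$.
\end{proof}

Given an integer $N$, we call the index $i$ \emph{slow} if $q_i\le1/N$. The next result states that a linear run made of slow coordinates restarts within $N$ steps, and that each restart gains a fixed factor, however early it occurs. It uses the norm $\|\sum\xi_i\vv_i\|_*^2:=\sum\tau_i^4\xi_i^2$.

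\begin{proposition}\label{prop:linear}
There are $c_0,c_1\in(0,1/2)$, depending only on $M$, with the following property. Call an integer $N$ \emph{admissible} if
\begin{equation}\label{eq:adm}
N\ge1/c_0\qquad\mbox{and}\qquad\Delta\big(\{N\theta_i:q_i\le1/N\}\big)\le c_0 .
\end{equation}
Let $N$ be admissible, let $\vxi\ne0$ have only slow coordinates, and let $\vu_k$ and $D_k$ be the iterates and test values of the linear run from $\vxi$. If $D_k\le0$ for $k<K$ and $D_K\ge0$, then
\[
K<N\qquad\mbox{and}\qquad\|\vu_K\|_*\le e^{-2c_1}\|\vxi\|_* .
\]
\end{proposition}

We defer the proof to Subsection~\ref{sec:proof} and turn to the main theorem.

\begin{theorem}\label{thm:main}
Let the problem be regular, and let $\gamma$ be given by either of the following.
\begin{enumerate}
\item[\rm(a)] $\gamma=e^{-c_1/N}$, where $N$ is admissible and the eigenvalues $q_i\le1/N$ are simple.
\item[\rm(b)] $\gamma<\sqrt{1-q_1}$ is sufficiently close to $\sqrt{1-q_1}$, where $q_1<1$ is simple.
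\end{enumerate}
Then for every bounded set $\cB$ there is a constant $C_\cB$ such that Algorithm~\ref{alg} satisfies
\begin{equation}\label{eq:rate}
\|\vx_k-\vx^\star\|\le C_\cB\,\gamma^k\|\vx_0-\vx^\star\|\qquad\mbox{for all }k\ge0,\ \vx_0\in\cB .
\end{equation}
Even if the eigenvalues are not simple, every run with bounded restart intervals satisfies $\|\vx_k-\vx^\star\|=\cO(e^{-c_1k/N})$ for each admissible $N$.
\end{theorem}

\begin{proof}
Assume that $\vx^\star=0$. In case (b) we first specify $\gamma$. By Lemma~\ref{lem:amp}(b), there is $\bar K$ with $\Im(\zeta_{\bar K}(\theta_1)^2)<0$. We take $\gamma<\cos\theta_1$ larger than $\cos\theta_i$ for all $i\ge2$, and larger than $|p_K(\theta_1)|^{1/K}$ for $1\le K\le\bar K$.

\emph{Step 1: a limiting orbit with infinite past.}
Suppose that \eqref{eq:rate} fails. For each integer $\nu\ge1$, choose a run $\{\vx^\nu_k\}$ starting in $\cB$ and the first index $k_\nu$ with $\|\vx^\nu_{k_\nu}\|>\nu\gamma^{k_\nu}\|\vx^\nu_0\|$. Nonexpansiveness gives $\|\vx_k^\nu\|\le3^k\|\vx_0^\nu\|$, so $k_\nu\to\infty$. By Lemma~\ref{lem:conv}, $\epsilon_\nu:=\|\vx^\nu_{k_\nu}\|\to0$. By the choice of $k_\nu$, we have $\|\vx^\nu_{k_\nu+k}\|\le\gamma^k\epsilon_\nu$ for $-k_\nu\le k\le0$. Along a diagonal subsequence,
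\begin{equation}\label{eq:limit}
\vx^\nu_{k_\nu+k}/\epsilon_\nu\to\vu_k\quad\mbox{for all }k\le0,\qquad\|\vu_0\|=1,\qquad\|\vu_k\|\le\gamma^k .
\end{equation}
We may also assume two things for each $k<0$. The momentum used for the test at step $k_\nu+k$ converges to some $\bar\beta_k$. This step is either a restart for all large $\nu$, in which case we write $k\in\cK$, or a restart for no large $\nu$.

By (R1) and the Lipschitz continuity of $\nabla f$,
\[
\cT(\vy)=\vQ\big(\vy-s\nabla f(\vy)+s\nabla f(0)\big)+o(\|\vy\|).
\]
Hence all $\vu_k$ lie in $V$. By (R2), $\cT(\epsilon_\nu\vy^\nu)/\epsilon_\nu\to(\vI-\vA)\vy$ whenever $\vy^\nu\to\vy\in V$. Therefore $\{\vu_k\}$ follows the linearized iteration, with momentum $0$ for $k\in\cK$ and $\bar\beta_k$ otherwise. The linearized test value, computed with $\bar\beta_k$, is nonnegative for $k\in\cK$ and nonpositive otherwise.

\emph{Step 2: fast coordinates vanish.}
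Coordinates with $q_i=1$ are zero. For the others, let $\zeta^{(i)}_k$ be the complex coordinates of $(\vu_k,\vu_{k-1})$. By \eqref{eq:rot} and \eqref{eq:limit},
\[
|\zeta_k^{(i)}|\le\cos^j\theta_i\,|\zeta^{(i)}_{k-j}|=\cO\big((\cos\theta_i/\gamma)^j\big)\qquad\mbox{as }j\to\infty .
\]
So every coordinate with $\cos\theta_i<\gamma$ vanishes identically. In case (a) only slow coordinates remain, because $\sqrt{1-1/N}<e^{-c_1/N}$. In case (b) only the first coordinate remains.

\emph{Step 3: $\cK$ is infinite.}
Otherwise there is $k'<0$ such that $\cK$ has no element $k\le k'$. For these $k$, the counters at step $k_\nu+k$ tend to infinity, so $\bar\beta_k=1$. Then \eqref{eq:rot} gives
\[
\zeta^{(i)}_k=(\cos\theta_i\,e^{\ii\theta_i})^{k-k'}\zeta^{(i)}_{k'},\qquad k\le k' .
\]
Not all $\zeta^{(i)}_{k'}$ vanish, since $\vu_0\ne0$. In case (b), fact (F) produces a positive test value, a contradiction. In case (a), let $i$ be the largest index with $\zeta^{(i)}_{k'}\ne0$. By simplicity, all other coordinates are $o(|\zeta_k^{(i)}|)$ as $k\to-\infty$. The constant $c_0$ is chosen in Subsection~\ref{sec:proof} so that slow indices have $\theta_i\le1/100$. Hence $\Im((\zeta_k^{(i)})^2)\le-|\zeta^{(i)}_k|^2/2$ for arbitrarily negative $k$, and \eqref{eq:D} again produces a positive test value.

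\emph{Step 4: the contradiction.}
Let $l_1>l_2>\cdots$ be the elements of $\cK$. From time $l_{j+1}$ to time $l_j$, the orbit is the linear run from $\vu_{l_{j+1}}$. This vector is nonzero because $\vu_0\ne0$. With $K=l_j-l_{j+1}$, the test values of this run satisfy $D_k\le0$ for $k<K$ and $D_K\ge0$; note that $D_0\le0$ always holds. In case (a) Proposition~\ref{prop:linear} applies, and in case (b) we have $K<\bar K$. In both cases there is $\gamma'<\gamma$, independent of $j$, such that $\|\vu_{l_j}\|_*\le(\gamma')^K\|\vu_{l_{j+1}}\|_*$. Together with \eqref{eq:limit}, this gives
\[
0<\|\vu_{l_1}\|_*\le(\gamma')^{l_1-l_j}\|\vu_{l_j}\|_*=\cO\big((\gamma'/\gamma)^{|l_j|}\big)\to0,
\]
which is absurd. This proves \eqref{eq:rate}.

For the last assertion, use the given run for every $\nu$. Then $\cK$ is automatically infinite, and simplicity was needed in case (a) only in Step 3.
\end{proof}

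By \eqref{eq:BT}, the estimate \eqref{eq:rate} also gives $F(\vx_k)-F^\star=\cO(\gamma^{2k})$. It remains to find small admissible integers.

\begin{corollary}\label{cor:N}
Let the problem be regular with $m\ge1$, and let $\kappa:=1/q_1$.
\begin{enumerate}
\item[\rm(a)] There is an admissible $N\le C\sqrt\kappa\;m\log(1+m)$.
\item[\rm(b)] Suppose that $q_i\ge\eta\,i^{\,p}q_1$ for all $i$, where $\eta,p>0$. Then there is an admissible $N=\cO(\sqrt\kappa)$ if $p>2$, and an admissible $N=\cO(\kappa^{2/(2+p)}\log^2(1+\kappa))$ if $p\le2$. The constants depend only on $M$, $\eta$, and $p$.
\end{enumerate}
\end{corollary}
\begin{proof}
The quantity $\Delta$ in \eqref{eq:adm} is at most $\sum_{q_i\le1/N}h(N\sqrt{q_i})$. Let $\Lambda$ be a large parameter. For $N=\lceil\Lambda\sqrt\kappa\,m\log(1+m)\rceil$, the sum is at most $C\Lambda^{-1}\log\Lambda$, which proves (a).

If $p>2$ and $N=\lceil\Lambda\sqrt\kappa\rceil$, the sum is at most $\sum_{i\ge1}h(\Lambda\sqrt\eta\,i^{p/2})$, which tends to zero as $\Lambda\to\infty$. If $p\le2$, only indices $i\le I:=(\kappa/(\eta N))^{1/p}$ are slow. For $I\ge1$ we have $\sum_{i\le I}i^{-p/2}\le I^{1-p/2}(1+\log I)$, so the sum is
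\[
\cO\big(\kappa^{1/p}N^{-1/p-1/2}\log(1+N)\log(1+\kappa)\big).
\]
For $N=\lceil\Lambda\kappa^{2/(2+p)}\log^2(1+\kappa)\rceil$ this is $\cO(\Lambda^{-1}\log\Lambda)$, because $1/p+1/2\ge1$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $f\in\mathcal S_{\mu,L}$, $g\in\Gamma_0$, and $s\in(0,1/L)$. For almost every $(\vb,\vd)$ in \eqref{eq:pert}, Algorithm~\ref{alg} applied to $f_{\vb,\vd}+g$ satisfies \eqref{eq:main}.
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:generic}, Theorem~\ref{thm:main}(a), and Corollary~\ref{cor:N}(a), using $q_1\ge\mu s$ and $m\le n$. If $m=0$, every $N\ge1/c_0$ is admissible.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not assume strong convexity. The number $\kappa$ is a local condition number on the subspace $V$, so the method adapts to the curvature at the solution, as was observed numerically in \cite{OC15}. Without restart, the first coordinate of a linear run has R-linear factor exactly $\sqrt{1-q_1}$, by \eqref{eq:norm} and Lemma~\ref{lem:amp}. Part (b) of the theorem beats this factor in every dimension. Table~\ref{tab} summarizes the quantitative gain.
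\end{remark}

\begin{table}[ht]
\centering\small
\caption{Asymptotic number of iterations per constant factor of accuracy on regular problems with simple eigenvalues. The first column refers to the linearized iteration.}\label{tab}
\medskip
\begin{tabular}{cccc}
\toprule
No restart&\multicolumn{3}{c}{Gradient restart}\\
\cmidrule(lr){1-1}\cmidrule(lr){2-4}
any spectrum&any spectrum&$q_i\ge\eta i^pq_1$, $p\le2$&$q_i\ge\eta i^pq_1$, $p>2$\\
\midrule
$\Theta(\kappa)$&$\cO(\sqrt\kappa\,m\log(1+m))$&$\cO(\kappa^{2/(2+p)}\log^2(1+\kappa))$&$\cO(\sqrt\kappa)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Proof of Proposition~\ref{prop:linear}}\label{sec:proof}
We need estimates of $\zeta_k(\theta)$ that are uniform in $\theta$. The last one says that nearby frequencies have nearby phase shifts.

\begin{lemma}\label{lem:unif}
Let $0<\theta\le1/(100M)$ and $\tau=\tan\theta$. Write $\zeta_k=\zeta_k(\theta)$ and $a_k=a_k(\theta)$.
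\begin{enumerate}
\item[\rm(a)] If $k\ge1$ and $k\theta\le\pi/4$, then $\Im(\zeta_k^2)-\tau|\zeta_k|^2\ge ck\tau$.
\item[\rm(b)] If $(k+1)\theta>\pi/4$, then $|\zeta_k|^2\le1-c$.
\item[\rm(c)] For $0\le j\le k$, we have $|a_j-a_k|\le C|a_k|/(1+j\theta)$.
\item[\rm(d)] A continuous argument $\psi_k(\theta)$ of $a_k(\theta)^2$ satisfies $|\psi_k'(\theta)|\le C\log(1+k\theta)/\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi_k$ be the argument of $\zeta_k$, and let $k_0=\lfloor\pi/(4\theta)\rfloor$. If $\varphi_k\in[0,\pi/4]$, then \eqref{eq:rot} gives
\[
\varphi_{k+1}=\theta+\arctan(\beta_k\tan\varphi_k)\in[\theta+\beta_k\varphi_k,\ \theta+\varphi_k].
\]
Since $k\beta_k\ge k-M$, induction yields
\begin{equation}\label{eq:phase}
\max\{\theta,\ k\theta/(1+M)\}\le\varphi_k\le k\theta\qquad\mbox{for }1\le k\le k_0 .
\end{equation}
For these $k$, the bounds $\tau\le1.01\theta$ and $|\zeta_j|\le1$ give $\Re\zeta_k=1-\tau\sum_{j=1}^k\Im\zeta_j\ge1/5$. Moreover, $\sin2\varphi_k-\tau\ge(4/\pi-1.01)\varphi_k$. This proves (a).

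We also have $\Im\zeta_j\ge cj\theta$ for $j\le k_0$, and hence
\[
|\zeta_{j+1}|^2\le|\zeta_j|^2-(1-\beta_j^2)(\Im\zeta_j)^2\le|\zeta_j|^2-cj\theta^2 .
\]
Summing over $j<k_0$ gives $|\zeta_{k_0}|^2\le1-c$. The condition in (b) means that $k\ge k_0$, so (b) follows.

For (c), rewrite \eqref{eq:amp} as $a_{k+1}=a_k(1+\alpha_ke^{-2\ii\varphi_k})$. By \eqref{eq:phase}, $|a_{k+1}|\ge|a_k|$ for $k\le k_0$. For $k>k_0$ we have $\alpha_k\le2M\theta$, so $|a_{k+1}|\ge(1-2M\theta)|a_k|$. Use these bounds up to the index $\lceil8M^2/\theta\rceil$, and Lemma~\ref{lem:amp}(a) afterwards. We obtain $|a_j|\le C|a_k|$ for all $j\le k$. This gives (c) for $j\theta<8M^2$, and Lemma~\ref{lem:amp}(a) gives it for the other $j$.

For (d), differentiate the identity $\varphi_{k+1}=\theta+\varphi_k+\arg(1+\alpha_ke^{-2\ii\varphi_k})$ with respect to $\theta$. The result is $\varphi_{k+1}'=1+(1-\alpha_k^2)|a_k/a_{k+1}|^2\varphi_k'$, so
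\[
\varphi_k'=\sum_{j=1}^k\frac{|a_j|^2}{|a_k|^2}\prod_{l=j}^{k-1}(1-\alpha_l^2).
\]
The product lies in $[1-M^2/j,1]$. By (c), the $j$th term therefore differs from $1$ by at most $C/(1+j\theta)$. Summing and using $\psi_k'=2(\varphi_k'-k)$ proves (d).
\end{proof}

The next lemma shows that an oscillating sum with such phases can stay almost nonnegative only if its frequencies are plentiful. No gap between the frequencies is required.

\begin{lemma}\label{lem:fejer}
For every $B\ge1$ there is $c_B>0$ with the following property. Let $N\ge2$. For finitely many indices $i$, let $\theta_i\in(0,1/4]$, $\varrho_i\in[1-1/N,1]$, $\psi_i\in\RR$, and $w_i\ge0$, with the $w_i$ not all zero. Suppose that
\begin{equation}\label{eq:align}
|\psi_i-\psi_j|\le BNh(N\theta_i)\,|\theta_i-\theta_j|\qquad\mbox{whenever }|\theta_i-\theta_j|\le\theta_i/2,
\end{equation}
and that
\begin{equation}\label{eq:pos}
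\sum_iw_i\Big[\varrho_i^k\sin(2k\theta_i+\psi_i)+\frac{B}{1+k\theta_i}\Big]\ge0\qquad\mbox{for }1\le k\le N .
\end{equation}
Then $\Delta(\{N\theta_i\})\ge c_B$.
\end{lemma}
\begin{proof}
In this proof, implicit constants depend only on $B$. If $N\theta_i\le1$ for some $i$, then $\Delta\ge\log2$. So assume that $N\theta_i>1$ for all $i$, and put $h_i=h(N\theta_i)$. Then $1\le1/\theta_i\le2Nh_i$.

Let $\chi_0=1/2$, let $\chi_k=1-k/N$ for $1\le k\le N$, and set $\Phi(z)=\sum_{k=0}^N\chi_kz^k$. On the unit circle, $2\Re\Phi$ is the Fej\'er kernel. Hence $\Re\Phi\ge0$ on the closed unit disc. Summation by parts gives $|(1-z)\Phi(z)|\le2$ there, so $|\Phi(\varrho e^{\ii\phi})|\le\pi/|\phi|$ for $0\le\varrho\le1$ and $0<|\phi|\le1$.

Inequality \eqref{eq:pos} also holds for $k=0$, because $B\ge1$. Fix $j$, multiply \eqref{eq:pos} by $\chi_k(1-\sin(2k\theta_j+\psi_j))\ge0$, and sum over $0\le k\le N$. The coefficient of $w_i$ is
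\begin{multline*}
\Im\big[e^{\ii\psi_i}\Phi(\varrho_ie^{2\ii\theta_i})\big]
+\frac12\Re\big[e^{\ii(\psi_i+\psi_j)}\Phi(\varrho_ie^{2\ii(\theta_i+\theta_j)})\big]\\
-\frac12\Re\big[e^{\ii(\psi_i-\psi_j)}\Phi(\varrho_ie^{2\ii(\theta_i-\theta_j)})\big]+\cO(Nh_i).
\end{multline*}
The first two terms are $\cO(1/\theta_i)=\cO(Nh_i)$. In the third term, replacing $e^{\ii(\psi_i-\psi_j)}$ by $1$ costs $\cO(Nh_i)$. This follows from \eqref{eq:align} and the bound on $\Phi$ if $|\theta_i-\theta_j|\le\theta_i/2$, and from the bound on $\Phi$ alone otherwise. Consequently,
\[
\sum_iw_i\Re\Phi\big(\varrho_ie^{2\ii(\theta_i-\theta_j)}\big)=\cO\Big(N\sum_iw_ih_i\Big).
\]
Every term on the left is nonnegative. If $|\theta_i-\theta_j|\le1/(2N)$, the $i$th term is at least $w_iN/16$, since $\varrho_i^k\ge1/4$, $\cos1\ge1/2$, and $\sum_k\chi_k=N/2$. As $j$ was arbitrary, the frequencies in any interval of length $1/(2N)$ carry a total weight $\cO(\sum_iw_ih_i)$.

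Let $W_l$ be the total weight of the indices with $\lceil N\theta_i\rceil=l$. For these indices $h_i\le2h(l)$. Therefore
\[
0<\max_lW_l=\cO\Big(\sum_lW_lh(l)\Big)=\cO\Big(\Delta(\{N\theta_i\})\max_lW_l\Big),
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
We take $c_0$ so small that all slow indices satisfy $\theta_i\le1/(100M)$. They then also satisfy $N\theta_i^2\le2$. All sums below run over slow indices.

Suppose that $K\ge N$. By \eqref{eq:D},
\[
\sum_i\xi_i^2\tau_i^3\big[\Im(\zeta_k(\theta_i)^2)+\tau_i|\zeta_k(\theta_i)|^2\big]\ge0\qquad\mbox{for }1\le k\le N .
\]
Insert \eqref{eq:norm}, divide by $\sigma_k^2$, and use Lemma~\ref{lem:unif}(c) to replace $a_k(\theta_i)$ by $a_N(\theta_i)$. Since $\theta_i(1+k\theta_i)\le3$, we obtain \eqref{eq:pos} with
\[
w_i=\xi_i^2\tau_i^3|a_N(\theta_i)|^2,\qquad\varrho_i=1-q_i,\qquad\psi_i=\psi_N(\theta_i),
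\]
and with $B$ depending only on $M$. After enlarging $B$, condition \eqref{eq:align} follows from Lemma~\ref{lem:unif}(d) and $h(u/2)\le2h(u)$. If $c_0<c_B$, Lemma~\ref{lem:fejer} contradicts \eqref{eq:adm}. Hence $K<N$.

Next, $D_K\ge0$ and \eqref{eq:D} give
\[
\sum_i\xi_i^2\tau_i^3\big[\Im(\zeta_{K+1}(\theta_i)^2)-\tau_i|\zeta_{K+1}(\theta_i)|^2\big]\le0 .
\]
Let $I=\{i:(K+1)\theta_i>\pi/4\}$. For $i\notin I$, the bracket is at least $c(K+1)\tau_i$ by Lemma~\ref{lem:unif}(a). For $i\in I$, it is at least $-2\ge-3(K+1)\tau_i$. It follows that $\sum_{i\in I}\tau_i^4\xi_i^2\ge c\|\vxi\|_*^2$. Now $p_K(\theta_i)^2\le1$ for all $i$, and $p_K(\theta_i)^2\le1-c$ for $i\in I$ by Lemma~\ref{lem:unif}(b). Thus $\|\vu_K\|_*^2\le(1-c)\|\vxi\|_*^2$, which completes the proof.
\end{proof}

\section{Continuous analysis of gradient restarting}\label{sec:cont}

\subsection{The restarted trajectory}
Let $f\in\mathcal S_{\mu,L}$ have minimizer $\vx^\star$ and minimum $f^\star$, and let $\vX(t;\vx)$ solve \eqref{eq:ODE} with initial point $\vx$. For $\vx\ne\vx^\star$, define
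\[
T^{\rm gr}(\vx):=\sup\big\{t>0:\langle\nabla f(\vX(u;\vx)),\dot\vX(u;\vx)\rangle<0\mbox{ for all }u\in(0,t)\big\},
\]
and let $\cN:=\{\vx\ne\vx^\star:T^{\rm gr}(\vx)=\infty\}$. When $T^{\rm gr}(\vx)$ is finite, the next restart point is $R(\vx):=\vX(T^{\rm gr}(\vx);\vx)$. The trajectory $\vX^{\rm gr}(t)$ is the concatenation of the arcs starting at $\vx_0,R(\vx_0),R(R(\vx_0)),\ldots$. It remains at $\vx^\star$ if it reaches that point.

We use two known facts. First, there is a universal constant $\bar c>0$ such that
\begin{equation}\label{eq:SBC}
T^{\rm gr}(\vx)\ge\frac4{5\sqrt L}\qquad\mbox{and}\qquad f(R(\vx))-f^\star\le\Big(1-\frac{\bar c\mu}L\Big)(f(\vx)-f^\star).
\end{equation}
These are \cite[Lemmas 12 and 25]{SBC16}, transferred from speed restart to gradient restart in \cite[Section 3.2]{BCLS24}. Second, $t^2(f(\vX)-f^\star)+2\|\vX+\frac t2\dot\vX-\vx^\star\|^2$ is nonincreasing \cite[proof of Theorem 3]{SBC16}. Hence
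\begin{equation}\label{eq:decay}
\big(\vX(t;\vx),\dot\vX(t;\vx)\big)\to(\vx^\star,0)\quad\mbox{as }t\to\infty,\mbox{ uniformly for $\vx$ in bounded sets}.
\end{equation}

\subsection{Linear convergence for almost every objective}

\begin{theorem}\label{thm:ode}
There are universal constants $c_2,c_3>0$ with the following property. Let $f\in\mathcal S_{\mu,L}$ be twice differentiable at $\vx^\star$, and let $\omega_1^2,\ldots,\omega_n^2$, with $\omega_i>0$, be the eigenvalues of $\vH=\nabla^2f(\vx^\star)$. Let $T>0$ satisfy $\Delta(\{T\omega_i\})\le c_2$.
\begin{enumerate}
\item[\rm(a)] If neither $\vx_0$ nor any restart point lies in $\cN$, then $\|\vX^{\rm gr}(t)-\vx^\star\|=\cO(e^{-c_3t/T})$.
\item[\rm(b)] If the eigenvalues of $\vH$ are simple, then $\cN$ is empty. Moreover, for every bounded set $\cB$ there is $C_\cB$ such that $\|\vX^{\rm gr}(t)-\vx^\star\|\le C_\cB e^{-c_3t/T}\|\vx_0-\vx^\star\|$ for all $t\ge0$ and $\vx_0\in\cB$.
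\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $\vx^\star=0$ and that $\vH$ is diagonal.

\emph{Step 1: the linear equation.}
Let $\vu(t)$ solve \eqref{eq:ODE} for the objective $\frac12\langle\vx,\vH\vx\rangle$, with $\vu(0)=\vxi\ne0$. By \cite[Section 3.2]{SBC16} and \cite[Section 3.3]{BCLS24},
\[
u_i(t)=\xi_i\phi(\omega_it),\qquad S(t):=-\frac{\pi t^3}4\langle\vH\vu,\dot\vu\rangle=\sum_i\xi_i^2G(\omega_it),
\]
where $\phi(u)=2J_1(u)/u$, $G(u)=\pi uJ_1(u)J_2(u)$, and $J_1,J_2$ are Bessel functions. Their classical expansions \cite{Wat44} give, with universal constants,
\[
|G(u)-\cos2u|\le\frac C{1+u}\quad(u\ge0),\qquad G(u)\ge cu^4\quad(0\le u\le1).
\]
Also $|\phi|\le1$ and $\sup_{u\ge1}|\phi(u)|<1$, since $\phi$ is the Fourier transform of a probability density.

Apply Lemma~\ref{lem:fejer} with $N$ large, $\theta_i=T\omega_i/N$, $\varrho_i=1$, $\psi_i=\pi/2$, and $w_i=\xi_i^2$. If $c_2$ is small, it shows that $S$ takes a negative value in $(0,T]$. Next, suppose that $S(t)=0$ for some $t>0$. Since $G(u)\ge-Cu^4$ for $u\ge1$, we get $\sum_{\omega_it\ge1}\omega_i^4\xi_i^2\ge c\|\vH\vxi\|^2$. The bounds on $\phi$ then give $\|\vH\vu(t)\|\le e^{-2c_3}\|\vH\vxi\|$ for a universal $c_3>0$.

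\emph{Step 2: a neighborhood of the minimizer.}
We claim that all sufficiently small $\vx\ne0$ satisfy
\begin{equation}\label{eq:local}
T^{\rm gr}(\vx)\le T\qquad\mbox{and}\qquad\|\vH R(\vx)\|\le e^{-c_3}\|\vH\vx\| .
\end{equation}
Otherwise, take counterexamples $\vx_\nu\to0$ with $\vx_\nu/\|\vx_\nu\|\to\vxi$. The energy $f(\vX)+\frac12\|\dot\vX\|^2$ is nonincreasing, so $\|\vX(t;\vx)\|\le\sqrt{L/\mu}\,\|\vx\|$. Furthermore,
\begin{equation}\label{eq:int}
\dot\vX(t;\vx)=-t^{-3}\int_0^tu^3\nabla f(\vX(u;\vx))\,{\rm d}u .
\end{equation}
So the functions $\vX(\cdot\,;\vx_\nu)/\|\vx_\nu\|$ are bounded together with their first two derivatives. By the Arzel\`a--Ascoli theorem and \eqref{eq:int}, a subsequence converges in $C^1[0,T]$ to the solution $\vu$ of Step 1. Since $S$ takes a negative value, $T^{\rm gr}(\vx_\nu)\le T$ for large $\nu$. By \eqref{eq:SBC}, a subsequence of these times converges to some $t>0$, and $S(t)=0$. Step 1 now gives \eqref{eq:local} for large $\nu$ in this subsequence, a contradiction.

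In the situation of (a), the restart points tend to $0$ by \eqref{eq:SBC}, or the trajectory stops there. So \eqref{eq:local} eventually applies to every arc. Together with $\|\vX(t;\vx)\|\le\sqrt{L/\mu}\,\|\vx\|$, this proves (a).

\emph{Step 3: simple eigenvalues.}
We show that $T^{\rm gr}$ is bounded on bounded sets. Suppose that $\{\vx_\nu\}$ is bounded and $T^{\rm gr}(\vx_\nu)>2\nu$. The norm $\epsilon_\nu$ of $(\vX(\nu;\vx_\nu),\dot\vX(\nu;\vx_\nu))$ is positive, and it tends to zero by \eqref{eq:decay}. By the energy bound, a subsequence of $\vX(\nu+\cdot\,;\vx_\nu)/\epsilon_\nu$ converges in $C^1_{\rm loc}[0,\infty)$. The limit is a nonzero solution of $\ddot\vu+\vH\vu=0$ with $\langle\vH\vu,\dot\vu\rangle\le0$. Writing $u_i=A_i\cos(\omega_it+\psi_i)$, we find
\[
\langle\vH\vu,\dot\vu\rangle=-\frac12\sum_i\omega_i^3A_i^2\sin(2\omega_it+2\psi_i).
\]
The frequencies are distinct, so this function has mean zero and positive mean square. This contradicts (F).

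For $\vx_0\in\cB$, all restart points lie in one bounded sublevel set of $f$. By \eqref{eq:SBC}, estimate \eqref{eq:local} applies after a bounded number of arcs, and hence after a bounded time. This proves (b).
\end{proof}

\begin{corollary}\label{cor:ode}
Let $f\in\mathcal S_{\mu,L}$. For almost every $(\vb,\vd)\in\RR^n\times(0,\infty)^n$ and every bounded set $\cB$, the restarted trajectory of $f_{\vb,\vd}$ satisfies
\[
\|\vX^{\rm gr}(t)-\vx^\star\|\le C_\cB\exp\Big(-\frac{c\sqrt\mu}{n\log(1+n)}\,t\Big)\|\vx_0-\vx^\star\|\qquad\mbox{for all }t\ge0,\ \vx_0\in\cB,
\]
where $c>0$ is universal.
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:generic} with $g\equiv0$ and a sequence $s\to0$. It shows that Theorem~\ref{thm:ode}(b) applies to almost every $f_{\vb,\vd}$. As in Corollary~\ref{cor:N}(a), one can take $T=Cn\log(1+n)/\sqrt\mu$.
\end{proof}

\subsection{The set of points from which no restart occurs}
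The set $\cN$ can be nonempty \cite{BCLS26}. We now show that it is small for every sufficiently smooth objective, whatever the multiplicities of the eigenvalues. A trajectory that never restarts must become asymptotically circular, which is a quadratic condition on its complex amplitudes. A symplectic identity for trajectories that start at rest prevents this condition from degenerating.

\begin{theorem}\label{thm:null}
Let $f\in\mathcal S_{\mu,L}$ be of class $C^2$, with $\nabla^2f(\vx)-\nabla^2f(\vx^\star)=\cO(\|\vx-\vx^\star\|)$ as $\vx\to\vx^\star$. Then $\cN$ is contained in countably many $C^1$ hypersurfaces. In particular, it has Lebesgue measure zero.
\end{theorem}
\begin{proof}
Assume that $\vx^\star=0$, $f^\star=0$, and $\vH=\nabla^2f(0)=\operatorname{diag}(\omega_i^2)$. All estimates are for $t\to\infty$ and are locally uniform in the initial point $\vx$.

Let $\mathcal E=f(\vX)+\frac12\|\dot\vX\|^2+\frac3{2t}\langle\vX,\dot\vX\rangle$. For large $t$ this is comparable to $\|\vX\|^2+\|\dot\vX\|^2$. By \eqref{eq:decay}, $\langle\vX,\nabla f(\vX)\rangle=(2+o(1))f(\vX)$, and so
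\[
\dot{\mathcal E}=-\frac3{2t}\big(\|\dot\vX\|^2+\langle\vX,\nabla f(\vX)\rangle\big)-\frac6{t^2}\langle\vX,\dot\vX\rangle=-\frac{3+o(1)}t\,\mathcal E .
\]
Hence $\vX=\cO(t^{-5/4})$.

Integrating \eqref{eq:int} gives the Volterra equation $\vX(t)=\vx-\int_0^t\frac u2(1-u^2/t^2)\nabla f(\vX(u))\,{\rm d}u$. Thus $\vX$ and $\dot\vX$ are $C^1$ functions of $\vx$. The Jacobian $\vJ=\partial_{\vx}\vX$ solves
\[
\ddot\vJ+\frac3t\dot\vJ+\nabla^2f(\vX)\vJ=0,\qquad\vJ(0)=\vI,\quad\dot\vJ(0)=0 .
\]
Since the Hessian is symmetric, $t^3(\vJ^\top\dot\vJ-\dot\vJ^\top\vJ)$ is constant, and therefore zero. Put $\vY=t^{3/2}\vX$ and $\vK=t^{3/2}\vJ$. Then $\vK^\top\dot\vK$ is symmetric, and
\[
\ddot\vY+(\vH+\vE_1(t))\vY=0,\qquad\ddot\vK+(\vH+\vE_2(t))\vK=0,\qquad\vE_1,\vE_2=\cO(t^{-5/4}).
\]

Define $\vZ(t,\vx)=e^{-\ii t\vH^{1/2}}(\vH^{1/4}\vY-\ii\vH^{-1/4}\dot\vY)\in\CC^n$. Then $\|\dot\vZ\|=\cO(t^{-5/4})\|\vZ\|$, and the same bound holds with $(\partial_{\vx}\vZ)\vv$ in place of $\vZ$, for each $\vv\in\RR^n$. By Gr\"onwall's inequality, $\vZ(t,\cdot)$ converges in $C^1_{\rm loc}$ to a map $\vZ_\infty$, and neither of these vectors tends to zero unless it vanishes identically. Thus $\vZ_\infty(\vx)\ne0$ for $\vx\ne0$, and $\vZ_\infty'(\vx)\vv\ne0$ for every real $\vv\ne0$. By the symmetry of $\vK^\top\dot\vK$, the matrix
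\[
(\partial_{\vx}\vZ)^*(\partial_{\vx}\vZ)=\vK^\top\vH^{1/2}\vK+\dot\vK^\top\vH^{-1/2}\dot\vK
\]
is real. Its limit is therefore real, symmetric, and positive definite. Consequently, $\vZ'_\infty(\vx)$ is invertible as a \emph{complex} matrix.

Finally,
\[
t^3\langle\nabla f(\vX),\dot\vX\rangle=-\frac12\sum_i\omega_i^2\Im\big(e^{2\ii\omega_it}Z_{\infty,i}(\vx)^2\big)+o(1).
\]
If $\vx\in\cN$, fact (F) forces $\sum_{\omega_i=\omega}Z_{\infty,i}(\vx)^2=0$ for each $\omega$. Hence $\Omega:=\vZ_\infty^\top\vZ_\infty$ vanishes on $\cN$. Its derivative $2\vZ_\infty^\top\vZ_\infty'$ is nonzero at every $\vx\ne0$. So near each of its points, $\cN$ lies in a regular level set of $\Re\Omega$ or of $\Im\Omega$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:null} shows that almost every trajectory restarts. By Theorem~\ref{thm:ode}(a), linear convergence can then fail only if a later restart point falls exactly into the null set $\cN$. We do not claim that this is excluded for almost every $\vx_0$, since the map $R$ may be degenerate. For the discrete method with an analytic objective, the Appendix does exclude it.
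\end{remark}

\section{Conclusions}\label{sec:con}
Smoothness and strong convexity do not force gradient restart to help, but they do so for almost every problem. On such problems the unmodified rule converges from every initial point, in discrete and in continuous time. Its exponent is at least proportional to the square root of the smallest local curvature, up to a factor determined by the spectrum. That factor is bounded for rapidly growing spectra and is never worse than order $n\log(1+n)$. When the lower part of the spectrum is dense, our estimates give a strict improvement of the linear factor but not an improvement of its order. They also leave open how long the transient before the asymptotic rate lasts.

\appendix
\section{A refined analysis for analytic objectives}
For analytic objectives, such as logistic regression with a ridge penalty, no perturbation is needed and multiple eigenvalues are allowed. One can also compare the actual rates of the two methods from the same initial point. Let $\vX_k(\vx)$ denote the $k$th iterate of \eqref{eq:APG}, without restart, from the point $\vx$.

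\begin{theorem}\label{thm:analytic}
Let $g\equiv0$, let $f\in\mathcal S_{\mu,L}$ be real analytic, and let $\lambda_1$ be the least eigenvalue of $\nabla^2f(\vx^\star)$. For all but countably many $s\in(0,1/L)$, the following holds for almost every $\vx_0$. Algorithm~\ref{alg} restarts infinitely often, its restart intervals are bounded, and
\[
\limsup_{k\to\infty}\|\vx_k-\vx^\star\|^{1/k}<\sqrt{1-s\lambda_1}=\limsup_{k\to\infty}\|\vX_k(\vx_0)-\vx^\star\|^{1/k}.
\]
Moreover, the left-hand side is at most $e^{-c_1/N}$ for every admissible $N$. In particular, it is at most $\exp\big(-c\sqrt{s\lambda_1}/(n\log(1+n))\big)$.
\end{theorem}
\begin{proof}
Assume that $\vx^\star=0$ and $\nabla^2f(0)=\operatorname{diag}(\lambda_i)$, so that $q_i=s\lambda_i$. The number $p_k(\theta_i)$ is a polynomial in $s$ that equals $1$ at $s=0$. After excluding countably many $s$, we may assume that $p_k(\theta_i)\ne0$ for all $k$ and $i$.

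\emph{Step 1: asymptotic amplitudes.}
Let $\vZ_k(\vx)\in\RR^{2n}$ collect the real and imaginary parts of the complex coordinates of $(\vX_k(\vx),\vX_{k-1}(\vx))$. By \eqref{eq:rot},
\[
\vZ_{k+1}=\vL_k\vZ_k+\vE_k(\vZ_k),
\]
where $\vL_k$ is real and block diagonal, and its $i$th block has norm at most $\cos\theta_i$. The maps $\vE_k$ extend holomorphically to a fixed ball in $\CC^{2n}$, on which $\vE_k(\vZ)=\cO(\|\vZ\|^2)$ uniformly in $k$.

Choose $\gamma$ with $\gamma^2<\cos\theta_1<\gamma$. On a smaller ball, each step multiplies the norm by at most $\gamma$. By Lemma~\ref{lem:conv}, every real orbit enters that ball. So each $\vx\in\RR^n$ has a complex neighborhood on which all $\vZ_k$ are holomorphic and $\vE_k(\vZ_k)=\cO(\gamma^{2k})$. It follows that the coordinates with $q_i>q_1$ are $\cO(\eta^k)$ for some $\eta<\cos\theta_1$.

Normalize the coordinates with $q_i=q_1$ as in \eqref{eq:norm}. Since $1/\sigma_k$ grows at most polynomially, they satisfy \eqref{eq:amp} with an exponentially small forcing term. Regard \eqref{eq:amp} as a real linear system of dimension two. By Lemma~\ref{lem:amp}(a), its transition matrices from time $j$ to time $k\ge j$ are uniformly bounded and converge as $k\to\infty$. By variation of constants, both components of each normalized coordinate converge uniformly on the complex neighborhoods above. The limits $A_i(\vx)$ therefore have analytic real and imaginary parts. The derivatives at $0$ converge as well, so $A_i(\vx)=a_\infty(\theta_1)x_i+\cO(\|\vx\|^2)$. Since $a_\infty(\theta_1)\ne0$, the analytic function
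\[
\Omega(\vx):=\sum_{q_i=q_1}A_i(\vx)^2
\]
does not vanish identically. Its zero set $\mathcal Z$ is thus null.

\emph{Step 2: restart occurs outside $\mathcal Z$.}
Let $\vx\notin\mathcal Z$. Then $\|\vZ_k(\vx)\|^{1/k}\to\cos\theta_1=\sqrt{1-s\lambda_1}$, which gives the stated rate of $\vX_k$. The $i$th coordinate of $\vy_{k-1}-\vX_k$ is $\tau_i^2X_{k,i}+\cO(\gamma^{2k})$. Hence the test values along \eqref{eq:APG} satisfy
\begin{equation}\label{eq:Dasym}
2D_{k-1}=-\tau_1^3\sigma_k^2\cos^{2k}\theta_1\,\big[\Im\big(e^{2\ii k\theta_1}\Omega(\vx)\big)+o(1)\big].
\end{equation}
By (F), some test value is positive.

\emph{Step 3: all restart points avoid $\mathcal Z$.}
Each map $\vX_K$ is analytic, and $\vX_K'(0)=\operatorname{diag}(p_K(\theta_i))$ is nonsingular. So $\vX_K$ is a local diffeomorphism outside a null set, and preimages of null sets under it are null. Hence, for almost every $\vx_0$, none of the countably many points $\vX_{K_l}\circ\cdots\circ\vX_{K_1}(\vx_0)$, $l\ge0$, lies in $\mathcal Z$. For such $\vx_0$, the algorithm has infinitely many restart points $\vr_l$. They are nonzero, and they tend to $0$ by Lemma~\ref{lem:conv}.

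\emph{Step 4: bounded intervals and the rates.}
Suppose that the restart intervals are unbounded. Pass to a subsequence along which the interval starting at $\vr_l$ tends to infinity and $\vr_l/\|\vr_l\|\to\vxi$. Then all test values of the linear run from $\vxi$ are nonpositive. Let $\theta$ be the least $\theta_i$ with $\xi_i\ne0$. By \eqref{eq:norm} and Lemma~\ref{lem:amp}, this run satisfies \eqref{eq:Dasym} with $\theta$ in place of $\theta_1$, $\tan\theta$ in place of $\tau_1$, and $a_\infty(\theta)^2\sum_{\theta_i=\theta}\xi_i^2\ne0$ in place of $\Omega(\vx)$. This contradicts (F). So the intervals are bounded by some $\bar K$.

By Lemma~\ref{lem:amp}(b), $\|\vX_K'(0)\|<\cos^K\theta_1$ for all $K\ge1$. Thus there is $\gamma'<\cos\theta_1$ such that $\|\vX_K(\vx)\|\le(\gamma')^K\|\vx\|$ for $1\le K\le\bar K$ and all small $\vx$. This proves the strict inequality. The remaining bounds follow from the last assertion of Theorem~\ref{thm:main} and from Corollary~\ref{cor:N}(a).
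\end{proof}

\end{document}
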